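\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Mod}[1]{\mathbf{Mod}\text{-}#1}
\newcommand{\smp}{\ast}
\newcommand{\ci}{\circ}
\newcommand{\ot}{\otimes}
\newcommand{\hot}{\mathbin{\bar{\otimes}}}
\newcommand{\oV}{\odot}
\newcommand{\oE}{\odot_E}
\newcommand{\bo}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
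\newcommand{\under}{\mbox{\,\rm\_}\,}
\newcommand{\id}{\operatorname{id}}
\newcommand{\add}{\operatorname{add}}

\begin{document}

\title[On the tensor product of comodules]{On the tensor product of comodules over\\ skew monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A comodule over a skew monoidal category $\bra\M,\smp,R\ket$ is a coalgebra for the comonad $Q=\under\smp R$. We solve Szlach\'anyi's problem of constructing a `vertical' tensor product of comodules. Every skew monoidal structure is shown to come from the action of a monoidal category of `coherent comodules'. For accessible structures on locally presentable categories this yields a universal vertical tensor product, with no exactness assumption. It is skew monoidal in general, and there is a monoidal one if $\smp$ is right exact and $R$ well-generates $\M$. Density of $R$ is not enough: over an algebra of dimension four there is a closed structure for which no vertical tensor product has an invertible right unitor. For a finite dimensional generator $R$ over a finite dimensional algebra, all right exact structures with unit $R$ have a bilinear monoidal vertical tensor product precisely when $R$ well-generates, that is, when $R$ is projective or contains every indecomposable module as a summand.
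\end{abstract}

\maketitle

\section{Introduction}

The comparison maps $\gamma$, $\eta$, $\eps$ of a skew monoidal category $\bra\M,\smp,R\ket$ obey Mac Lane's five axioms but need not be invertible. By a theorem of Szlach\'anyi \cite{SMC}, on the category of modules over a ring the closed structures of this kind, with the ring as unit, are the same as bialgebroids. An arbitrary skew monoidal category may therefore be regarded as a bialgebroid without a base ring. Its modules are the algebras of the monad $T=R\smp\under$ and its comodules are the coalgebras of the comonad $Q=\under\smp R$. For a bialgebroid both $\M^T$ and $\M^Q$ are monoidal, so the first task of a general theory is to find these two tensor products.

For modules this was done by Szlach\'anyi \cite{Sz} and by Lack and Street \cite{LS1}. Their `horizontal' tensor product is a coequalizer, and it works when $\smp$ is right exact in the second argument. The `vertical' tensor product of comodules was left as an open problem in \cite[Sections 1 and 4]{Sz}. Dualizing does not solve it. The dual construction is an equalizer and needs $\under\smp N$ to be left exact, which fails already for bialgebroids.

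Since \cite{Sz} gives no formal definition, we take a vertical tensor product to be the mirror image of the structure constructed there for modules (Definition \ref{def: vt}). Thus it is a skew monoidal structure on $\M^Q$ with an action on $\M$ such that $QM\ot N\cong M\smp N$. We call it normal if $C\ot R\to C$ is invertible and monoidal if all its comparison maps are. The answer to the problem has four parts.

First, vertical tensor products exist without any exactness. If $\M$ is locally presentable and $\smp$ is accessible then there is one, and it is terminal once we fix the class of functors by which comodules may act (Theorem \ref{thm: terminal}, Corollary \ref{cor: exist}). Behind this is a structure theorem: every skew monoidal category arises from an action of a monoidal category, which can be chosen closed and locally presentable if $\M$ is (Theorem \ref{thm: corep}, Corollary \ref{cor: closed}).

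Second, there is a monoidal vertical tensor product under the hypotheses of the main theorem of \cite{Sz}, namely if $\smp$ is right exact and $R$ well-generates $\M$ (Theorem \ref{thm: wg}). The latter means that $R$ exhibits $\M$ as a self-cocomplete category of modules over its endomorphism monoid.

Third, normality cannot be achieved in general, not even if $\smp$ is closed, $\gamma$ is invertible and $R$ is a dense generator (Theorem \ref{thm: nogo}). The horizontal tensor product always has the corresponding property. So the exact analogue of the theorem for modules is false, and the first result cannot be improved in this direction.

Fourth, over finite dimensional algebras self-cocompleteness is not only sufficient but also necessary (Theorem \ref{thm: fd}). In particular, if a non-projective generator $R$ guarantees monoidality of the comodules then the algebra is of finite representation type.

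Several special cases were known. Comodules are monoidal for bialgebroids \cite{Hai,Bohm}, for one-object skew monoidal categories \cite{SMM} and, by work of Abud Alcal\'a \cite{AA}, for quantum categories. The last paper also identifies comodules with oplax morphisms of actegories when the unit is opmonadic. We take such morphisms as the definition of a coherent comodule, and Proposition \ref{pro: K} extends the identification to dense generators. That an action together with an adjoint gives a skew monoidal structure is known from Lack and Street \cite[Section 6]{LS2} and Proch\'azkov\'a \cite{Pr}.

\section{Preparations}

\subsection{Skew monoidal categories}

We follow the conventions of \cite{Sz}. The natural transformations $\gamma_{L,M,N}:L\smp(M\smp N)\to(L\smp M)\smp N$, $\eta_M:M\to R\smp M$ and $\eps_M:M\smp R\to M$ satisfy
\begin{align}
\label{S1}(\gamma_{K,L,M}\smp N)\ci\gamma_{K,L\smp M,N}\ci(K\smp\gamma_{L,M,N})&=\gamma_{K\smp L,M,N}\ci\gamma_{K,L,M\smp N}\\
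\label{S2}\gamma_{R,M,N}\ci\eta_{M\smp N}&=\eta_M\smp N\\
\label{S3}\eps_{M\smp N}\ci\gamma_{M,N,R}&=M\smp\eps_N\\
\label{S4}(\eps_M\smp N)\ci\gamma_{M,R,N}\ci(M\smp\eta_N)&=M\smp N\\
\label{S5}\eps_R\ci\eta_R&=R\,.
\end{align}
The structure is \textsl{closed} if all $M\smp\under$ and $\under\smp N$ have right adjoints. Put
\[
\mu_{M,N}:=(\eps_M\smp N)\ci\gamma_{M,R,N}\,,\qquad \delta_{M,N}:=\gamma_{M,R,N}\ci(M\smp\eta_N)\,.
\]
The comultiplication of $Q$ is $\delta_M=\delta_{M,R}$. We shall use the identities
\begin{align}
\label{I1}\mu_{QM,N}\ci\delta_{M,TN}&=\gamma_{M,R,N}\\
\label{I2}\eps_M\ci\mu_{M,R}&=\eps_M\ci(M\smp\eps_R)\\
\label{I3}(\mu_{L,M}\smp N)\ci\gamma_{L,TM,N}\ci(L\smp\gamma_{R,M,N})&=\gamma_{L,M,N}\ci\mu_{L,M\smp N}\,.
\end{align}
The first, noted in \cite[Section 2]{SMC}, follows by applying (\ref{S1}), then (\ref{S2}) and (\ref{S3}), then (\ref{S5}). The second follows from (\ref{S3}) and the third from (\ref{S1}).

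A comodule and its underlying object are denoted by the same letter $C$, and the coaction by $\kappa_C:C\to C\smp R$. Morphisms of comodules are called colinear. The unit $R$ is a comodule via $\eta_R$, and $QM$ is one via $\delta_M$. The \textsl{cotensor product} $C\bo N$ is the equalizer, if it exists, of the coreflexive pair
\begin{equation}\label{cotensor}
\kappa_C\smp N,\ \delta_{C,N}\ :\ C\smp N\rightrightarrows QC\smp N\,.
\end{equation}
For $N=R$ this pair has the split equalizer $\kappa_C$.

\subsection{Actions}

Let a strict monoidal category $\W$ act strictly on a category $\N$, both products being written by juxtaposition, and let $R\in\N$. Assume that $F\mapsto FR$ has a right adjoint $X\mapsto\tilde X$ with counit $\eps_X:\tilde XR\to X$. An arrow $a:F\to\tilde X$ is then determined by its \textsl{transpose} $\eps_X\ci a_R$. We recall the following construction, cf.\ \cite{LS2,Pr}.

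\begin{lem}\label{lem: action}
Put $X\ot Y:=\tilde XY$. Let $\gamma_{X,Y}:\tilde X\tilde Y\to\widetilde{X\ot Y}$ and $\eta:1\to\tilde R$ be the arrows with transposes $X\ot\eps_Y$ and $\id_R$. Then $\bra\N,\ot,R,\gamma,\eta,\eps\ket$ is skew monoidal. Moreover (\ref{S1}), (\ref{S2}) and (\ref{S4}), with the last argument omitted, hold as equations in $\W$.
\end{lem}
\begin{proof}
Axioms (\ref{S3}) and (\ref{S5}) hold by definition. The other three read
\begin{gather*}
\widetilde{\gamma_{X,Y,Z}}\ci\gamma_{X,Y\ot Z}\ci\tilde X\gamma_{Y,Z}=\gamma_{X\ot Y,Z}\ci\gamma_{X,Y}\tilde Z\,,\\
\gamma_{R,Y}\ci\eta\tilde Y=\widetilde{\eta_Y}\,,\qquad \widetilde{\eps_X}\ci\gamma_{X,R}\ci\tilde X\eta=\tilde X\,.
\end{gather*}
By (\ref{S3}), (\ref{S5}) and naturality the two sides have the common transpose $\gamma_{X,Y,Z}\ci(X\ot(Y\ot\eps_Z))$, $\eta_Y\ci\eps_Y$ and $\eps_X$, respectively.
\end{proof}

\subsection{Vertical tensor products}

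\begin{defi}\label{def: vt}
A \textsl{vertical tensor product} for $\bra\M,\smp,R\ket$ consists of
\begin{itemize}
\item a functor $\ot:\M^Q\times\M\to\M$ and a lifting of it to $\ot:\M^Q\times\M^Q\to\M^Q$
\item and transformations, natural in $C,D\in\M^Q$ and $N\in\M$,
\begin{align*}
\bar\gamma_{C,D,N}&:C\ot(D\ot N)\to(C\ot D)\ot N, & \bar\eta_N&:N\to R\ot N,\\
\iota_{C,N}&:C\ot N\to C\smp N, & \bar\eps_C&:C\ot R\to C,
\end{align*}
\end{itemize}
subject to the following conditions.
\begin{description}
\item[(vt-1)] $\bar\eps$ is colinear and so are $\bar\gamma$ and $\bar\eta$ when $N$ is a comodule. They satisfy (\ref{S1})--(\ref{S5}), where in (\ref{S1}), (\ref{S2}) and (\ref{S4}) the last argument may be any object of $\M$.
\item[(vt-2)] The transformation $\iota$ satisfies
\begin{align}
\label{hex}(\iota_{C,D}\smp N)\ci\iota_{C\ot D,N}\ci\bar\gamma_{C,D,N}&=\gamma_{C,D,N}\ci(C\smp\iota_{D,N})\ci\iota_{C,D\ot N}\\
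\label{io-eta}\iota_{R,N}\ci\bar\eta_N&=\eta_N\\
\label{io-eps}\iota_{C,R}&=\kappa_C\ci\bar\eps_C\,.
\end{align}
\item[(vt-3)] $j_{M,N}:=(\eps_M\smp N)\ci\iota_{QM,N}:QM\ot N\to M\smp N$ is invertible.
\end{description}
It is \textsl{normal} if $\bar\eps$ is invertible, and \textsl{monoidal} if in addition $\bar\gamma_{C,D,N}$ and $\bar\eta_N$ are invertible for all $C,D\in\M^Q$ and $N\in\M$.
\end{defi}

So $\M^Q$ is skew monoidal, $\M$ is a left skew actegory over it and the forgetful functor is opmonoidal. The horizontal tensor product $\hot$ of \cite[Section 4]{Sz} is precisely a normal vertical tensor product for $\M^{\mathrm{op,rev}}$, the category with reversed arrows and reversed product. For the comodule $H=R\smp R$ condition (vt-3) gives $TN\cong H\ot N$. Whenever $\hot$ is defined we thus have
\[
M\smp N\ \cong\ M\hot(H\ot N)\,,
\]
which is the formula asked for in \cite{Sz}, with the comodule written on the left.

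\section{Coherent comodules}

A class $\E$ of endofunctors of $\M$ is called \textsl{admissible} if it is closed under isomorphism and composition and contains the identity and all functors $\LL_M:=M\smp\under$. We fix such a class.

\begin{defi}
A \textsl{coherent comodule} is a functor $F\in\E$ with a natural transformation $\varphi_{M,N}:F(M\smp N)\to FM\smp N$ such that
\begin{align}
\label{C1}(\varphi_{L,M}\smp N)\ci\varphi_{L\smp M,N}\ci F\gamma_{L,M,N}&=\gamma_{FL,M,N}\ci\varphi_{L,M\smp N}\\
\label{C2}\eps_{FM}\ci\varphi_{M,R}&=F\eps_M\,.
\end{align}
A morphism is a natural transformation $\nu:F\to G$ with $(\nu_M\smp N)\ci\varphi^F_{M,N}=\varphi^G_{M,N}\ci\nu_{M\smp N}$. The resulting, possibly large, category is denoted by $\W=\W(\E)$.
\end{defi}

\begin{lem}\label{lem: W}
$\W$ is strict monoidal under composition, with $\varphi^{FG}_{M,N}=\varphi^F_{GM,N}\ci F\varphi^G_{M,N}$. It acts strictly on $\M$ by evaluation. This action lifts to $\M^Q$ by
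\begin{equation}\label{lift}
\kappa_{FD}:=\varphi_{D,R}\ci F\kappa_D\,.
\end{equation}
\end{lem}
\begin{proof}
By naturality of $\varphi^F$ the left hand side of (\ref{C1}) for $FG$ is
\[
(\varphi^F_{GL,M}\smp N)\ci\varphi^F_{GL\smp M,N}\ci F\bigl[(\varphi^G_{L,M}\smp N)\ci\varphi^G_{L\smp M,N}\ci G\gamma_{L,M,N}\bigr].
\]
Using (\ref{C1}) for $G$ and then for $F$ we get the right hand side. Equation (\ref{C2}) for $FG$ is immediate. Setting $M=N=R$ in (\ref{C1}) and composing with $F(L\smp\eta_R)$ gives
\[
Q\varphi_{L,R}\ci\varphi_{QL,R}\ci F\delta_L=\delta_{FL}\ci\varphi_{L,R}\,.
\]
Together with (\ref{C2}) this says that $\varphi_{\under,R}:FQ\to QF$ is a comonad morphism, so (\ref{lift}) is a coaction. The formula is plainly compatible with composites and with morphisms in $\W$.
\end{proof}

\begin{thm}\label{thm: corep}
The functor $\W\to\M$, $F\mapsto FR$, has the right adjoint $M\mapsto\bra\LL_M,\gamma_{M,\under,\under}\ket$, with counit $\eps$ and unit
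\[
u:F\to\LL_{FR}\,,\qquad u_N:=\varphi_{R,N}\ci F\eta_N\,.
\]
The comonad of this adjunction is $Q$, and the skew monoidal structure that Lemma \ref{lem: action} induces on $\M$ is the given one.
\end{thm}
\begin{proof}
$\LL_M$ is a coherent comodule by (\ref{S1}) and (\ref{S3}). Axiom (\ref{S2}) says that $\eta:\id\to\LL_R$ is a morphism in $\W$, and (\ref{C1}) says that $\varphi_{M,\under}:F\LL_M\to\LL_{FM}$ is one. Hence $u$ is a morphism, and it is natural in $F$. We have $\eps_{FR}\ci u_R=\id$ by (\ref{C2}) and (\ref{S5}). The unit of $\LL_M$ is $\delta_{M,\under}$, so the other triangle identity is (\ref{S4}), and the comonad is $Q$. Finally, $\gamma_{L,M,\under}:\LL_L\LL_M\to\LL_{L\smp M}$ and $\eta$ have the transposes prescribed in Lemma \ref{lem: action}, by (\ref{S3}) and (\ref{S5}).
\end{proof}

The comparison functor of the adjunction is
\[
\K:\W\to\M^Q,\qquad F\mapsto\bra FR,u_R\ket\,.
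\]
By (\ref{lift}) it is the action of $\W$ on the comodule $R$. For $C=\K F$, the facts that $u$ is a morphism and that the unit is natural with respect to it read
\begin{align}
\label{u-mor}(u_M\smp N)\ci\varphi_{M,N}&=\gamma_{C,M,N}\ci u_{M\smp N}\\
\label{u-eq}(\kappa_C\smp N)\ci u_N&=\delta_{C,N}\ci u_N\,.
\end{align}

Now let $\M$ be locally $\lambda$-presentable and let $\smp$ preserve $\lambda$-filtered colimits. The class $\E_\lambda$ of endofunctors preserving $\lambda$-filtered colimits is admissible. So is the class $\E_c$ of cocontinuous endofunctors, provided all $\LL_M$ are cocontinuous, which we assume whenever $\E_c$ is mentioned.

\begin{pro}\label{pro: lp}
$\W(\E_\lambda)$ and $\W(\E_c)$ are locally presentable, with colimits computed pointwise. The monoidal category $\W(\E_c)$ is closed.
\end{pro}
\begin{proof}
We use that inserters and equifiers of accessible functors between accessible categories are accessible, and that an accessible category is locally presentable if it is complete or cocomplete \cite[2.72, 2.76, 2.47]{AR}.

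The functors $\M^n\to\M$ preserving $\lambda$-filtered colimits form a locally presentable category with pointwise colimits, as they are freely determined on $\lambda$-presentable objects. The source and the target of $\varphi$, of (\ref{C1}) and of (\ref{C2}) are such functors, and their formation preserves $\lambda$-filtered colimits in $F$. So $\W(\E_\lambda)$ arises from $\E_\lambda$ by one inserter and two equifiers, and is accessible. All the sources depend cocontinuously on $F$. Hence a pointwise colimit of coherent comodules carries a unique $\varphi$ making it the colimit in $\W(\E_\lambda)$.

A functor in $\E_\lambda$ is cocontinuous if and only if it preserves $\lambda$-small colimits of $\lambda$-presentable objects. This asks for the invertibility of a set of arrows whose sources and targets depend cocontinuously on $F$, and invertibility is again expressed by an inserter and two equifiers. Thus $\W(\E_c)$ is accessible and closed under colimits. On it composition is cocontinuous in each argument, so it is closed by the adjoint functor theorem.
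\end{proof}

If $\smp$ is closed then $M\mapsto\LL_M$ is cocontinuous. We obtain a description of closed structures which needs no assumption on the unit.

\begin{cor}\label{cor: closed}
The closed skew monoidal structures with unit $R$ on a locally presentable category $\M$ are precisely those of the form $M\smp N=\tilde MN$, where a locally presentable closed monoidal category acts on $\M$, cocontinuously in each argument, and the right adjoint $M\mapsto\tilde M$ of $F\mapsto FR$ is cocontinuous.
\end{cor}

\section{The universal vertical tensor product}

The idea is to apply Lemma \ref{lem: action} a second time, now to the action of $\W$ on $\M^Q$.

\begin{thm}\label{thm: exist}
If $\W$ has equalizers then $\K$ has a right adjoint $C\mapsto\tilde C$. Whenever this adjoint exists, $C\ot N:=\tilde CN$ is a vertical tensor product. It is monoidal if $\K$ is an equivalence.
\end{thm}
\begin{proof}
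The arrows (\ref{cotensor}) are morphisms $\LL_C\rightrightarrows\LL_{QC}$ in $\W$. Composed with the arrow $F\to\LL_C$ of transpose $f:FR\to C$, they have the transposes $\kappa_C\ci f$ and $Qf\ci u_R$. These agree if and only if $f$ is colinear. So the equalizer of the pair represents $\M^Q(\K\under,C)$.

Given the adjoint, Lemmas \ref{lem: action} and \ref{lem: W} provide the counit $\bar\eps$ and morphisms $\bar\gamma_{C,D}$ and $\bar\eta$ in $\W$ satisfying (vt-1). Let $\iota_C:\tilde C\to\LL_C$ be the morphism with $\eps_C\ci\iota_{C,R}=\bar\eps_C$. Then $\iota_{C,R}=Q\bar\eps_C\ci u_R$, so (\ref{io-eps}) is colinearity of $\bar\eps_C$. Both sides of (\ref{hex}) are morphisms $\tilde C\tilde D\to\LL_{C\smp D}$, and by (\ref{S3}) their transposes are
\[
\iota_{C,D}\ci(C\ot\bar\eps_D)\qquad\text{and}\qquad(C\smp\bar\eps_D)\ci\iota_{C,D\ot R}\,.
\]
These agree by naturality. Both sides of (\ref{io-eta}) have transpose $\id_R$. Composition with $j_{M,\under}$ is the bijection
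\[
\W(F,\widetilde{QM})\cong\M^Q(\K F,QM)\cong\M(FR,M)\cong\W(F,\LL_M)\,,
\]
which proves (vt-3). If $\K$ is an equivalence then $\bar\eps$ is invertible. By (\ref{S3}) and (\ref{S5}) so are $\K\bar\gamma_{C,D}$ and $\K\bar\eta$, hence also $\bar\gamma_{C,D}$ and $\bar\eta$.
\end{proof}

Conversely, every vertical tensor product consists of coherent comodules.

\begin{pro}\label{pro: phi}
Let $\ot$ be any vertical tensor product with all $C\ot\under$ in $\E$. Then $C\ot\under$ has a unique structure of coherent comodule such that
\begin{equation}\label{phi}
\varphi_{D,N}\ci(C\ot\iota_{D,N})=\iota_{C\ot D,N}\ci\bar\gamma_{C,D,N}\qquad(D\in\M^Q,\ N\in\M)\,.
\end{equation}
This defines a functor $\M^Q\to\W$. The coaction of $C\ot D$ is given by (\ref{lift}), and $\iota_{C,\under}$, $\bar\gamma_{C,D,\under}$ and $\bar\eta$ are morphisms in $\W$.
\end{pro}
\begin{proof}
Naturality and (vt-3) force us to put
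\[
\varphi_{M,N}:=((C\ot\eps_M)\smp N)\ci\iota_{C\ot QM,N}\ci\bar\gamma_{C,QM,N}\ci(C\ot j_{M,N}^{-1})\,.
\]
This is natural in $C$, $M$, $N$. It satisfies (\ref{phi}) because $\iota_{D,N}=j_{D,N}\ci(\kappa_D\ot N)$.

By (vt-3), two transformations with domain $F(M\smp N)$, natural in $M$, are equal as soon as they agree on $F\iota_{D,N}$ for all comodules $D$. Likewise (\ref{C1}) may be tested on $C\ot\iota^{(2)}$, where $\iota^{(2)}=(D\smp\iota_{D',N})\ci\iota_{D,D'\ot N}$. Omitting indices,
\begin{align*}
(\varphi\smp N)\ci\varphi\ci(C\ot\gamma)\ci(C\ot\iota^{(2)})
&\overset{(\ref{hex})}{=}([\varphi\ci(C\ot\iota)]\smp N)\ci\varphi\ci(C\ot\iota)\ci(C\ot\bar\gamma)\\
&\overset{(\ref{phi})}{=}(\iota\smp N)\ci\iota\ci(\bar\gamma\ot N)\ci\bar\gamma\ci(C\ot\bar\gamma)\\
&\overset{(\ref{S1})}{=}(\iota\smp N)\ci\iota\ci\bar\gamma\ci\bar\gamma\\
&\overset{(\ref{hex})}{=}\gamma\ci((C\ot D)\smp\iota)\ci\iota\ci\bar\gamma\\
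&\overset{(\ref{phi})}{=}\gamma\ci\varphi\ci(C\ot\iota^{(2)})\,.
\end{align*}
For $N=R$, equations (\ref{phi}), (\ref{io-eps}) and (\ref{S3}) give
\begin{equation}\label{phiR}
\varphi_{D,R}\ci(C\ot\kappa_D)\ci(C\ot\bar\eps_D)=\kappa_{C\ot D}\ci(C\ot\bar\eps_D)\,.
\end{equation}
Composing with $\eps_{C\ot D}$ shows that (\ref{C2}) holds on $C\ot\iota_{D,R}$, hence always. Since $\bar\eps_{QM}=j_{M,R}$ is invertible, (\ref{phiR}) proves (\ref{lift}) for $D=QM$. The general case follows by naturality along $\kappa_D:D\to QD$, because $Q(C\ot\kappa_D)$ is split monic.

Finally, test on $\iota$ the conditions for $\iota_{C,\under}$, $\bar\gamma_{C,D,\under}$ and $\bar\eta$ to be morphisms, and use (\ref{phi}). The first becomes (\ref{hex}). The other two become (\ref{S1}) and (\ref{S2}) for $\ot$, followed by $\iota$.
\end{proof}

A \textsl{morphism} $\ot'\to\ot$ of vertical tensor products is a natural transformation $\nu_{C,N}:C\ot'N\to C\ot N$, colinear when $N$ is a comodule, such that $\iota\ci\nu=\iota'$, $\nu\ci\bar\eta'=\bar\eta$, $\bar\eps\ci\nu=\bar\eps'$ and
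\begin{equation}\label{nu}
\bar\gamma_{C,D,N}\ci(C\ot\nu_{D,N})\ci\nu_{C,D\ot'N}=(\nu_{C,D}\ot N)\ci\nu_{C\ot'D,N}\ci\bar\gamma'_{C,D,N}\,.
\end{equation}

\begin{thm}\label{thm: terminal}
The product $\ot$ of Theorem \ref{thm: exist} is terminal among the vertical tensor products $\ot'$ for which all $C\ot'\under$ belong to $\E$.
\end{thm}
\begin{proof}
By Proposition \ref{pro: phi}, $C\ot'\under$ lies in $\W$ and $\K$ sends it to the comodule $C\ot'R$. So there is a unique morphism $\nu_C:C\ot'\under\to\tilde C$ in $\W$ with transpose $\bar\eps'_C$. It is natural in $C$, and its components at comodules are colinear. The remaining three conditions are equations in $\W$ and can be checked on transposes. For $\iota$ both transposes are $\bar\eps'_C$, for $\bar\eta$ they are $\id_R$, and for (\ref{nu}) they are $\nu_{C,D}\ci(C\ot'\bar\eps'_D)$.

For uniqueness it suffices to show that any morphism $\nu:\ot'\to\ot$ consists of morphisms $\nu_C$ in $\W$. The structure map $\varphi$ of $\tilde C$ satisfies (\ref{phi}), since both sides are morphisms $\tilde C\tilde D\to\LL_{C\ot D}$ with transpose $C\ot\bar\eps_D$. Therefore
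\begin{align*}
\varphi\ci\nu\ci(C\ot'\iota')&=\iota\ci\bar\gamma\ci(C\ot\nu)\ci\nu=\iota\ci(\nu\ot N)\ci\nu\ci\bar\gamma'\\
&=(\nu\smp N)\ci\iota'\ci\bar\gamma'=(\nu\smp N)\ci\varphi'\ci(C\ot'\iota')\,,
\end{align*}
and $C\ot'\iota'$ may be cancelled as in the previous proof.
\end{proof}

\begin{cor}\label{cor: exist}
Let $\M$ be locally presentable and $\smp$ accessible.
\begin{enumerate}
\item[(i)] For each sufficiently large regular $\lambda$ there is a terminal vertical tensor product with all $C\ot\under$ in $\E_\lambda$.
\item[(ii)] If all $M\smp\under$ are cocontinuous, there is a terminal vertical tensor product with all $C\ot\under$ cocontinuous.
\item[(iii)] $\M^T$ has a (not necessarily normal) horizontal tensor product, i.e., $\M^{\mathrm{op,rev}}$ has a vertical one.
\end{enumerate}
\end{cor}
\begin{proof}
(i) and (ii) follow from the two Theorems and Proposition \ref{pro: lp}.

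(iii) By \cite[2.19]{AR} we can choose $\lambda$ so that, in addition, the $\lambda$-presentable objects contain $R$ and are closed under $\smp$. The coherent comodules of $\M^{\mathrm{op,rev}}$ form the opposite of a category of pairs $\bra G,\psi\ket$ with $G\in\E_\lambda$ and $\psi_{M,N}:M\smp GN\to G(M\smp N)$. This category is accessible as in Proposition \ref{pro: lp}. The data and the axioms can be restricted to $\lambda$-presentable objects, and there limits can be formed pointwise. So it is locally presentable. In particular it has coequalizers, and Theorem \ref{thm: exist} applies.
\end{proof}

\begin{exa}\label{exa: cotensor}
Suppose that $\M$ has, and all $\under\smp N$ preserve, coreflexive equalizers, and that $C\bo\under\in\E$ for all $C$. Then the equalizer defining $\tilde C$ is computed pointwise, so $C\ot N=C\bo N$. This is the dual of the construction in \cite{LS1,Sz}, and it is normal. In general the equalizer has to be taken in $\W$ and is not pointwise.
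\end{exa}

\section{Generators and monoidality}

In this section $\V$ is a complete and cocomplete symmetric closed monoidal category and $\M$ is an \textsl{r-exact} skew monoidal tensored $\V$-category in the sense of \cite{Sz}. Thus $\M$ has tensors $V\oV M$ and reflexive coequalizers, the functors $V\oV\under$ preserve the latter, and $\smp$ preserves both in each argument. Lemma \ref{lem: W} and Theorems \ref{thm: corep} and \ref{thm: exist} hold, with the same proofs, if $\E$ consists of $\V$-functors and $\varphi$ and the morphisms of $\W$ are required to be $\V$-natural. We adopt this convention here. For $\V=\Ab$ it just means that $\E$ consists of additive functors.

Let $E=\M(R,R)$, let ${}_E\M$ be the category of objects with a left $E$-action, and let $J=\M(R,\under):\M\to\V_E$. For an $E$-object $C$ the colimit $JN\oE C$ is a reflexive coequalizer of tensors. We assume that $R$ is a \textsl{dense generator}: $J$ is fully faithful or, equivalently, $JN\oE R\to N$ is always invertible. Following \cite[Section 8]{Sz} and \cite{ACU}, $R$ \textsl{well-generates} $\M$ if moreover
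\begin{equation}\label{wg}
JN\oE JD\to J(JN\oE D)\quad\text{is invertible for all }N\in\M,\ D\in{}_E\M\,.
\end{equation}

Call a $\V$-functor $F:\M\to\M$ \textsl{$R$-determined} if $JN\oE FR\to FN$ is invertible for all $N$. Such an $F$ is the left Kan extension of its restriction to $R$. Therefore
\begin{itemize}
\item[($\dagger$)] for any $\V$-functor $G$, every $E$-linear arrow $FR\to GR$ is the component of a unique $\V$-natural transformation $F\to G$.
\end{itemize}
For an $E$-object $C$ the functor $F_C:=J\under\oE C$ is $R$-determined and $F_CR=C$. By density and r-exactness the identity and all $M\smp\under$ and $\under\smp N$ are $R$-determined.

For $N=R$ the pair (\ref{cotensor}) is $E$-linear for the actions on the last factor. So its equalizer $C$ has a unique $E$-action for which $\kappa_C:C\to C\smp R$ is $E$-linear. Colinear arrows are $E$-linear, and we obtain a functor $\M^Q\to{}_E\M$.

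\begin{pro}\label{pro: K}
Let $\E$ be an admissible class of $R$-determined functors which contains all $\under\smp N$. Then $\K:\W\to\M^Q$ is fully faithful. A comodule $C$ lies in its replete image if and only if $F_C\in\E$.
\end{pro}
\begin{proof}
Let $F\in\W$ and $C=\K F$. Since $u$ is $\V$-natural and $u_R=\kappa_C$, the $E$-action on $FR$ is that of the comodule $C$. So $F\cong F_C$. Setting $M=R$ in (\ref{u-mor}) and composing with $\eps_C\smp N$ gives
\begin{equation}\label{phi-u}
\varphi_{R,N}=\mu_{C,N}\ci u_{TN}\,.
\end{equation}
A colinear $f:\K F\to\K G$ extends by ($\dagger$) to a unique $\nu:F\to G$, and $\LL_f\ci u=u\ci\nu$ because this holds at $R$. By (\ref{phi-u}) $\nu$ commutes with $\varphi_{R,N}$. As $F(\under\smp N)\in\E$, it commutes with all $\varphi_{M,N}$. Thus $\K$ is fully faithful.

Now let $C$ be a comodule with $F:=F_C\in\E$. Extend $\kappa_C$ by ($\dagger$) to $u:F\to\LL_C$. Then (\ref{u-eq}) holds, since at $R$ it is coassociativity. Define $\varphi_{R,N}$ by (\ref{phi-u}). By (\ref{u-eq}) and (\ref{I1})
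\begin{align*}
(\kappa_C\smp N)\ci\varphi_{R,N}&=\mu_{QC,N}\ci(\kappa_C\smp TN)\ci u_{TN}\\
&=\mu_{QC,N}\ci\delta_{C,TN}\ci u_{TN}=\gamma_{C,R,N}\ci u_{R\smp N}\,.
\end{align*}
The last arrow $F(R\smp N)\to(C\smp R)\smp N$ is $E$-linear for the actions on $R$, and $\kappa_C\smp N$ is $E$-linear and split monic. Hence $\varphi_{R,N}$ is $E$-linear and extends to $\varphi_{M,N}:F(M\smp N)\to FM\smp N$, $\V$-natural in $M$. It is $\V$-natural in $N$, too, because it is induced by $\varphi_{R,N}$ on the colimit $F(M\smp N)\cong JM\oE F(R\smp N)$, and this isomorphism is $\V$-natural in $N$. The displayed equation is (\ref{u-mor}) for $M=R$, so by ($\dagger$) we have (\ref{u-mor}) for all $M$.

Again by ($\dagger$), it suffices to check (\ref{C1}) for $L=R$ and (\ref{C2}) for $M=R$:
\begin{align*}
(\varphi_{R,M}\smp N)\ci\varphi_{TM,N}\ci F\gamma_{R,M,N}
&\overset{(\ref{u-mor})}{=}(\mu_{C,M}\smp N)\ci\gamma_{C,TM,N}\ci(C\smp\gamma_{R,M,N})\ci u_{T(M\smp N)}\\
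&\overset{(\ref{I3})}{=}\gamma_{C,M,N}\ci\varphi_{R,M\smp N}\,,\\
\eps_C\ci\varphi_{R,R}&\overset{(\ref{I2})}{=}\eps_C\ci(C\smp\eps_R)\ci u_{TR}=\eps_C\ci\kappa_C\ci F\eps_R=F\eps_R\,.
\end{align*}
Finally $\varphi_{R,R}\ci F\eta_R=\kappa_C$ by (\ref{S4}), so $\K F=C$.
\end{proof}

\begin{thm}\label{thm: wg}
If $R$ well-generates the r-exact skew monoidal tensored $\V$-category $\M$, then $C\ot N:=JN\oE C$ is a monoidal vertical tensor product. In particular $\M^Q$ is a monoidal category.
\end{thm}
\begin{proof}
Let $\E$ be the class of all $R$-determined functors. By (\ref{wg})
\[
F_CF_DN=J(JN\oE D)\oE C\cong JN\oE(JD\oE C)
\]
canonically, so $\E$ is closed under composition and is admissible. By Proposition \ref{pro: K} $\K$ is an equivalence with inverse $C\mapsto F_C$. Now apply Theorem \ref{thm: exist}.
\end{proof}

Without (\ref{wg}) there is still an exact criterion if we insist on cocontinuity.

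\begin{cor}
Let $\M$ be additive and locally presentable, $\smp$ closed and $R$ a dense generator over $\Ab$. The comodules $C$ such that the right $E$-module $\M(C,X)$ is in the replete image of $J$ for every $X\in\M$ form a coreflective subcategory of $\M^Q$, which contains all $QM$ and is closed monoidal. It is all of $\M^Q$ if and only if there is a normal vertical tensor product with all $C\ot\under$ cocontinuous.
\end{cor}
\begin{proof}
By density cocontinuous functors are $R$-determined, so Proposition \ref{pro: K} applies to $\E_c$. We have $\M(F_CN,X)\cong\operatorname{Hom}_E(JN,\M(C,X))$. If $\M(C,X)\cong JX'$ then this is $\M(N,X')$, so the stated condition gives $F_C$ a right adjoint. Conversely, a cocontinuous $F_C$ has a right adjoint $G$, and $JGX\cong\M(C,X)$. Hence the subcategory in question is the replete image of $\W(\E_c)$. The claims follow from Proposition \ref{pro: lp}, Theorem \ref{thm: exist} and Proposition \ref{pro: phi}.
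\end{proof}

\begin{exa}
For a bialgebroid over a ring $R$ the functor $J$ is an equivalence and the $R$-determined functors are the cocontinuous ones. So the product of Corollary \ref{cor: exist} (ii) is $C\ot N=N\ot_RC$. By (\ref{lift}) and (\ref{phi-u}) the coaction of $D\ot_RC$ is $d\ot c\mapsto(d^{(0)}\ot c^{(0)})\ot d^{(1)}c^{(1)}$. This is the usual tensor product of comodules \cite{Hai,Bohm}.
\end{exa}

\section{An obstruction to normality}

If a normal vertical tensor product exists then, by Proposition \ref{pro: phi} with $\E$ the class of all endofunctors, every comodule is isomorphic to some $\K F$. This has a consequence which mentions neither $\ot$ nor $F$.

\begin{lem}\label{lem: obs}
Let $\M$ have equalizers and let $C\cong\K F$ for a coherent comodule $F$. Then for every $f:R\to M\smp N$ the arrow
\[
\gamma_{C,M,N}\ci(C\smp f)\ci\kappa_C\ :\ C\to(C\smp M)\smp N
\]
factors through $(C\bo M)\smp N\to(C\smp M)\smp N$.
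\end{lem}
\begin{proof}
By naturality of $u$ and by (\ref{u-mor}) the arrow equals $(u_M\smp N)\ci\varphi_{M,N}\ci Ff$. By (\ref{u-eq}) $u_M$ factors through $C\bo M$.
\end{proof}

Our examples are instances of the skew monoidal structure attached to an adjunction in a bicategory, cf.\ \cite[Section 7]{LS1}. From now on $\oV$ is the tensor product over a commutative ring $k$.

\begin{exa}\label{exa: test}
Let $\Lambda$ be a $k$-algebra, $\M=\Mod{\Lambda}$, and let $R\in\M$ have a finite $k$-basis $r_i$, with dual basis $r^i$ of $R^\vee=\operatorname{Hom}_k(R,k)$. The functor $R\oV\under:\Mod{k}\to\M$ has the left adjoint $\Phi N:=N\ot_\Lambda R^\vee$. The unit is
\[
\eta_N:N\to R\oV\Phi N,\qquad n\mapsto\sum_ir_i\oV(n\ot r^i)\,,
\]
and the counit is induced by the evaluation $e:\Phi R\to k$. Define
\[
M\smp N:=M\oV\Phi N
\]
with $\Lambda$ acting on $M$. Let $\eps_M=M\oV e$ and let $\gamma$ come from the canonical isomorphism $\Phi(M\oV\Phi N)\cong\Phi M\oV\Phi N$. Axioms (\ref{S1})--(\ref{S3}) are evident, and (\ref{S4}), (\ref{S5}) are the triangle identities. The structure is closed and $\gamma$ is invertible. The comonad is $Q=\under\oV\Phi R$ for the coalgebra $\bra\Phi R,\Phi\eta_R,e\ket$. If $R$ is a generator then it is dense, by the Gabriel--Popescu theorem.
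\end{exa}

\begin{thm}\label{thm: nogo}
Let $k$ contain an element $t\notin t^2k$. Let $\Lambda=k[x]/(x^2)$ and $R=k\oplus\Lambda$, where $x$ acts on $k$ by zero. Then the structure of Example \ref{exa: test} is closed, its associator is invertible and its unit is a dense generator, but it has no normal vertical tensor product.
\end{thm}

One may take $k=\mathbb{Z}$ and $t=2$. Taking $k=\mathbb{F}[t]/(t^2)$ gives an algebra $\Lambda$ of dimension four over any field $\mathbb{F}$.

\begin{proof}
Use the basis $r_0=1\in k$, $r_1=1\in\Lambda$, $r_2=x\in\Lambda$. Then $R^\vee=kr^0\oplus\Lambda r^2$ with $xr^0=0$ and $xr^2=r^1$. Hence $\Phi M=M/Mx\oplus M$, where
\[
m\ot r^0=(\bar m,0),\qquad m\ot r^1=(0,mx),\qquad m\ot r^2=(0,m)\,.
\]
In particular $\Phi R$ is $k$-free on $g:=(\bar r_0,0)$, $(\bar r_1,0)$ and the three $(0,r_i)$. The map $\Phi\eta_M:\Phi M\to\Phi R\oV\Phi M$ sends $y=(\bar m,m')$ to
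\begin{align*}
&g\oV(\bar m,0)+(\bar r_1,0)\oV(0,mx)\\
&\qquad+(0,r_0)\oV(\bar m',0)+(0,r_1)\oV(0,m'x)+(0,r_2)\oV(0,m')\,.
\end{align*}
This equals $g\oV y$ if and only if $m'=0$ and $mx=0$. Thus $g$ is grouplike, and the $\Lambda$-module $C:=k$ is a comodule via $1\mapsto1\oV g$. Moreover, inside $C\smp M=\Phi M$,
\[
C\bo M=\{(\bar m,0)\mid mx=0\}\,.
\]

Let $M$ be $k$-free on $a$, $b$ with $ax=tb$ and $bx=0$. Let $N=k/tk$ with $x$ acting by zero, so $\Phi N=N\oplus N$. The element $a\oV(1,0)\in M\smp N$ is killed by $x$. So there is a $\Lambda$-linear $f:R\to M\smp N$ with $f(r_0)=a\oV(1,0)$ and $f(\Lambda)=0$. The arrow of Lemma \ref{lem: obs} sends $1\in C$ to
\[
z:=(\bar a,0)\oV(1,0)\in\Phi M\oV\Phi N\,.
\]
Let $\ell:\Phi M\oV\Phi N\to k/tk$ send $(\bar m,m')\oV(n,n')$ to $\alpha n$, where $\alpha$ is the coefficient of $a$ in $m$. Then $\ell(z)=1$. On the other hand $mx=0$ means $\alpha t=0$. If $z$ came from $(C\bo M)\oV\Phi N$, we would get $1=\alpha+ts$ with $\alpha t=0$ and $s\in k$, hence $t=t^2s$. This contradiction shows that $C$ is not isomorphic to any $\K F$.
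\end{proof}

\begin{rmk}
Regarding $x$ as a differential, $C\bo M$ is the homology of $M$. The obstruction is the $\operatorname{Tor}$ term of the universal coefficient theorem: $a$ is a cycle modulo $t$ which does not lift to a cycle. No additivity or exactness of the hypothetical tensor product was used.
\end{rmk}

\section{The necessity of self-cocompleteness}

If $k$ is a field, the structures of Example \ref{exa: test} are exact in the first argument, so the cotensor product is a normal vertical tensor product for them. They can still fail to have a monoidal one, and they detect exactly when the hypothesis of Theorem \ref{thm: wg} holds. We write $\add R$ for the class of direct summands of finite sums of copies of $R$.

\begin{thm}\label{thm: fd}
Let $\Lambda\neq0$ be a finite dimensional algebra over a field $k$ and let $R$ be a finite dimensional generator of $\M=\Mod{\Lambda}$. With $\V=\Mod{k}$ the following are equivalent.
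\begin{enumerate}
\item[(i)] Every r-exact skew monoidal structure on $\M$ with unit $R$ has a $k$-bilinear monoidal vertical tensor product.
\item[(ii)] The structure of Example \ref{exa: test} has such a product.
\item[(iii)] $R$ is projective, or every finite dimensional $\Lambda$-module is in $\add R$.
\item[(iv)] $R$ well-generates $\M$.
\end{enumerate}
\end{thm}
\begin{proof}
(iii)$\Rightarrow$(iv) If $R$ is projective then $J$ is an equivalence. In the other case, $J$ preserves filtered colimits, so each $JN$ is a filtered colimit of finitely generated projective $E$-modules $P$. For these $P\oE JD\to J(P\oE D)$ is invertible, and (\ref{wg}) follows.

(iv)$\Rightarrow$(i) is Theorem \ref{thm: wg}, and (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii) Assume that $R$ is not projective. Then it is not injective either, for an injective generator would make $\Lambda$ self-injective and hence be projective. We shall prove that $JN$ is flat for every finite dimensional $N$.

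\textit{Step 1: comodules of the form $X\oV W$.} The map $r\mapsto e\ci\Phi r$ identifies $E$ with the algebra dual to the finite dimensional coalgebra $\Phi R$. So $\M^Q\to{}_E\M$ is an isomorphism of categories. By Proposition \ref{pro: phi}, $E$ acts on $C\ot D$ through its action on $D$. For $X\in\M$ and a left $E$-module $W$ we regard $X\oV W$ as an $E$-object, with $E$ acting on $W$.

The isomorphisms $\bar\gamma_{QX,D,N}$ and $j$ give $X\oV\Phi(D\ot N)\cong(X\oV\Phi D)\ot N$. Take $D=\Lambda\oV W$, so that $\Phi D=W^n$ with $n=\dim R$, and put $G(W,N):=\Phi((\Lambda\oV W)\ot N)$. Then $G$ is $k$-bilinear and
\begin{equation}\label{G}
X\oV G(W,N)\ \cong\ \bigl((X\oV W)\ot N\bigr)^n
\end{equation}
naturally in $X$, $W$ and $N$. For $N=R$ we use $\bar\eps$ to identify $G(W,R)=W^n$. By (\ref{S3}) the isomorphism (\ref{G}) then becomes the identity.

\textit{Step 2: $J$ is a retract.} Let $J'N:=G(E,N)$. It is a right $E$-module through the right multiplications of $E$, and $J'R=E^n$ as a bimodule. The map $R\oV E\to R$, $v\oV r\mapsto r(v)$, is a morphism of $E$-objects. It induces
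\[
R\oV J'N\cong\bigl((R\oV E)\ot N\bigr)^n\to(R\ot N)^n\cong N^n\,.
\]
By adjunction we get a natural map $p_N:J'N\to(JN)^n$. It is right $E$-linear because $v\oV r'r$ and $r(v)\oV r'$ have the same image. By Step 1 and (\ref{S5}), $p_R$ is the identity. If $1_1,\dots,1_n$ is the standard basis of $E^n$, then $(f_i)\mapsto\sum_iJ'(f_i)(1_i)$ is a right $E$-linear section of $p_N$. So $JN$ is a direct summand of $J'N$.

\textit{Step 3: a commutation relation.} Fix a finite dimensional $N$ and write $G=G(\under,N)$ and $\Gamma D=(D\ot N)^n$. Thus $\Gamma(X\oV W)\cong X\oV GW$. The associator gives $C\ot\Gamma D\cong\Gamma(C\ot D)$. For $C=Q\Lambda$ the functor $C\ot\under$ is $\Lambda\oV\Phi$, and for $C=(\Lambda\oV E)^n$ it is $\Lambda\oV J'$ by (\ref{G}). Hence, with $m=\dim\Lambda$,
\begin{equation}\label{comm}
(\Phi\Gamma)^{\oplus m}\cong(G\Phi)^{\oplus m}\qquad\text{and}\qquad(J'\Gamma)^{\oplus m}\cong(GJ')^{\oplus m}
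\end{equation}
as functors from ${}_E\M$ to vector spaces. Here $\Phi D$ and $J'D$ are left $E$-modules through the action on $D$.

Given an exact sequence $0\to X\to Y\to Z\to0$ of finite dimensional $\Lambda$-modules and a linear map $f:W_1\to W_0$, let $D(f)$ be the pullback of
\[
Y\oV W_0\to Z\oV W_0\leftarrow Z\oV W_1\,.
\]
It is an extension of $Z\oV W_1$ by $X\oV W_0$, and by the five lemma it is also the pushout of
\[
X\oV W_0\leftarrow X\oV W_1\to Y\oV W_1\,.
\]
From now on let $f$ be a map of finite dimensional left $E$-modules, so that $D(f)$ is an $E$-object. Applying $\Gamma$ to the two squares we obtain an arrow $\Gamma D(f)\to D(Gf)$ under $X\oV GW_0$ and an arrow $D(Gf)\to\Gamma D(f)$ over $Z\oV GW_1$.

\textit{Step 4: $G$ is right exact.} The dual of $\Phi X$ is $\M(X,R)$ and $R$ is not injective. So we can choose the sequence such that $\Phi X\to\Phi Y$ kills some $a\neq0$. Consider the following property of a functor $B$ from ${}_E\M$ to vector spaces:
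\begin{itemize}
\item[(r)] every element of $B(X\oV W_0)$ which vanishes in $BD(f)$ comes from $B(X\oV W_1)$.
\end{itemize}
It holds for $B=\Phi\Gamma$, since such an element vanishes in $\Phi D(Gf)$ and $\Phi$ preserves the pushout. By (\ref{comm}) it holds for $B=G\Phi$.

The $E$-linear map $W_0\to\Phi X\oV W_0\to\Phi D(f)$, $w\mapsto a\oV w$, kills $f(W_1)$. So it factors through the cokernel $c$ of $f$. If $z\in\ker Gc$ then $a\oV z\in\Phi X\oV GW_0=G(\Phi X\oV W_0)$ vanishes in $G\Phi D(f)$. By (r), $z$ is in the image of $Gf$. Thus $\ker Gc=\operatorname{im}Gf$ for all $f$. For surjective $f$ this says that $Gf$ is surjective. So $G$ is right exact on finite dimensional modules.

\textit{Step 5: $G$ preserves monomorphisms.} Now choose the sequence with $Z=R$ and $Y$ free, and let $f$ be injective. Consider the property
\begin{itemize}
\item[(l)] every element of $B(Z\oV W_1)$ which vanishes in $B(Z\oV W_0)$ comes from $BD(f)$.
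\end{itemize}
It holds for $B=J'\Gamma$. Indeed, $Gf$ is a map of vector spaces and $J'$ is additive, so the kernel of $J'(Z\oV Gf)$ is $J'(Z\oV\ker Gf)$. The inclusion $Z\oV\ker Gf\to Z\oV GW_1$ lifts to the pullback $D(Gf)$, hence to $\Gamma D(f)$. By (\ref{comm}), (l) holds for $B=GJ'$.

Since $Y\to R$ does not split, there is a linear form $\ell$ on $E=JR$ with $\ell(1)=1$ which vanishes on the image of $JY$. The composite $JD(f)\to E\oV W_1\to W_1$ induced by $\ell$ is zero, because followed by the injective $f$ it factors through $JY\oV W_0\to E\oV W_0\to W_0$. Extend $\ell$ to $E^n$ through the first component. Since $p$ is natural and $p_R$ is the identity, the composite
\[
J'D(f)\to J'(R\oV W_1)=E^n\oV W_1\xrightarrow{\ \ell\oV W_1\ }W_1
\]
is zero as well. Apply $G$ to it. For $z\in\ker Gf$ the element $1_1\oV z\in E^n\oV GW_1$ comes from $GJ'D(f)$ by (l), and it is sent to $z$. Therefore $z=0$.

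By Steps 4 and 5, $G$ is exact on finite dimensional $E$-modules, and by right exactness it is isomorphic there to $J'N\oE\under$. So $J'N$ is flat. Its summand $JN$ is flat and finite dimensional, hence projective. Since $J$ is fully faithful and maps $\add R$ onto the finitely generated projective $E$-modules, $N\in\add R$.
\end{proof}

\begin{exa}
For $\Lambda=k[x]/(x^3)$ and $R=k\oplus\Lambda$ the structure of Example \ref{exa: test} has a normal vertical tensor product but no bilinear monoidal one. After adding the summand $k[x]/(x^2)$ to $R$, the comodules of every r-exact structure with this unit form a monoidal category. If $\Lambda$ is of infinite representation type, then (i) holds only for projective $R$, that is, only in the case of bialgebroids over $E$.
\end{exa}

\end{document}
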